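\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sc}{\mathsf{Sc}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Null perturbations and prescribed scalar curvature\\ in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Kazdan--Warner problem for indefinite metrics in all dimensions greater than two. Given such a metric and any smooth function, we construct a metric of the same signature whose scalar curvature is that function. In particular, every function on a closed connected manifold of dimension at least three with zero Euler characteristic is the scalar curvature of a Lorentzian metric. This completes work of Nardmann.

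The new metric can be taken arbitrarily close to the old one in $C^{0,\alpha}$, for any $\alpha<1$, and equal to it away from the region where the curvature has to change. The corresponding statement in $C^1$ is false.

Our main tool is the exact perturbation of a metric by a semi-basic one-form, adapted from Taghavi-Chabert's work on Fefferman spaces. It reduces the problem to ordinary differential equations along null geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study how the scalar curvature of an indefinite metric responds to a change of the metric along a congruence of null geodesics. Two lines of work meet here. The first starts with Kazdan and Warner \cite{KW}, who asked which functions are scalar curvatures of Riemannian metrics. On a closed connected manifold of dimension at least three, every function that is negative somewhere occurs, while non-negative functions are subject to topological obstructions. The same asymmetry appears locally. Lohkamp \cite{Lohkamp} showed that scalar curvature can be lowered, with any prescribed accuracy, by a $C^0$-small change of metric. It cannot be raised in this way, because lower bounds survive uniform limits \cite{Gromov,Bamler}.

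The problem for metrics of signature $(p,q)$ was taken up by Nardmann \cite{Nardmann}. For $p,q\geq3$, he proved that on a compact manifold every function is realised in every homotopy class of metrics. His method deforms the metric along a non-integrable distribution and then solves an elliptic equation. When $p$ or $q$ is $1$ or $2$, it gives partial results. In Lorentzian signature the twist of the distribution favours one sign of the curvature, and the general case was left open, notably for functions that are nowhere positive on a closed manifold. We know of no later solution.

The second line of work concerns exact perturbations. Let $k$ generate a congruence of null geodesics of $g$, with dual one-form $\theta$, and let $\xi$ be \emph{semi-basic}, that is, $\xi(k)=0$. One then considers
\begin{align}\label{eq:pert}
g+2\,\theta\odot\xi \, .
\end{align}
When $\xi$ is a multiple of $\theta$, this is the generalised Kerr--Schild ansatz, which is known to linearise the curvature equations \cite{GG,Xanthopoulos}. Taghavi-Chabert \cite{TC} introduced perturbations \eqref{eq:pert} of Fefferman spaces over almost CR manifolds. In his search for distinguished scales, constancy of the scalar curvature becomes a linear second-order ordinary differential equation for the $\theta$-component of $\xi$ along the fibres \cite[Section~6.3]{TC}. This is the idea that we borrow. The fibres of a Fefferman space are circles, and on them a prescribed scalar curvature is obtained at once by Fourier expansion (Example \ref{exa:Fefferman}). A general manifold has no such fibration. Along an open geodesic segment, a compactly supported solution exists only if two moments of the source vanish, and most of our work consists in disposing of these moments.

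Our aims are the following.
\begin{enumerate}
\item To prove that every smooth function on a manifold of dimension at least three is the scalar curvature of a metric in any given homotopy class of indefinite metrics. No compactness, orientability or sign condition is needed.
\item To find this metric arbitrarily near any given one in the fine $C^{0,\alpha}$ topology, $\alpha<1$, changing nothing outside a chosen neighbourhood of the support of the required change in curvature. This is Theorem \ref{thm:main}. To our knowledge, the approximation statement is new in every indefinite signature.
\item To show that $C^{0,\alpha}$ cannot be replaced by $C^1$, and that changes of metric cannot be restricted to conformal ones.
\end{enumerate}

Some further ideas have precedents. Affine functions obstruct compactly supported deformations of the scalar curvature of flat space at the linear level, as in Fischer--Marsden \cite{FM} and Corvino \cite{Corvino}. Quadratic terms were used to overcome such obstructions for the Einstein constraint equations by Czimek--Rodnianski \cite{CR} and Mao--Oh--Tao \cite{MOT}. The averaged effect of a small rapid oscillation on the curvature goes back to Isaacson \cite{Isaacson}. Our proof does not depend on the results of these papers.

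Section \ref{sec:pert} sets out the exact curvature formulae and the integration of the resulting equation along a congruence. In Section \ref{sec:transport}, Proposition \ref{prop:transport} shows that a small error in the scalar curvature can be carried along broken null geodesics to any chosen place. In Section \ref{sec:absorb} we build a place where it can be absorbed, and obtain a local solution in Proposition \ref{prop:local}. Section \ref{sec:global} contains Theorem \ref{thm:main} and its consequences. We comment on its limits in Section \ref{sec:comments}. The curvature computations are collected in Appendix \ref{app:curv}.

\section{Exact perturbations}\label{sec:pert}
After fixing notation, we describe the effect of the perturbations \eqref{eq:pert} on the scalar curvature in the cases that we need.

\subsection{Preliminaries}
Manifolds have no boundary, and all metrics and functions are smooth. We write $\Sc(g)$ for the scalar curvature, which is positive for the round sphere, and we set $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $\alpha^2=\alpha\odot\alpha$. Throughout, $n=p+q\geq3$ and $p,q\geq1$. Since $\Sc(-g)=-\Sc(g)$, we may and do assume that the number $p$ of positive directions is at least two.

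Points of $\R^n$ are written $(w,v)$, where $w=(u,x,y)$, with $u,v,x\in\R$ and $y\in\R^{n-3}$. The flat metric is
\begin{align*}
\eta=2\,\d u\odot\d v+\d x^2+\eta_y \, ,
\end{align*}
where $\eta_y$ is a constant metric of signature $(p-2,q-1)$, with Laplacian $\Delta_y$. These last terms are absent when $n=3$. A prime denotes $\partial_v$. We let $B_R\subset\R^n$ and $D_R\subset\R^{n-1}$ be the open Euclidean balls of radius $R$ about the origin, and put $K_j:=\ol{D}_j\times[-j,j]$.

We shall work with families of tensors that depend on a small parameter $\delta>0$, and possibly on an auxiliary index. We write $T=O(\delta^\lambda)$ if, on each compact subset of the domain, $T$ and each of its derivatives are bounded by a constant times $\delta^\lambda$. The constants are independent of $\delta$ and of the index. Assertions about families are made for $\delta$ below a threshold that does not depend on the index. A set is \emph{fixed} if it depends on neither. By smooth dependence on data, such estimates pass to flows and to solutions of linear ordinary differential equations.

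If $g=\eta+O(\delta)$ and $h=O(\delta^\lambda)$ with $\lambda\geq1$, then
\begin{align}\label{eq:expansion}
\Sc(g+h)&=\Sc(g)+Lh+O(\delta^{\lambda+1}) \, , & Lh&:=\partial^a\partial^b\left(h_{ab}-h_c{}^c\,\eta_{ab}\right) \, ,
\end{align}
where indices are raised with $\eta$.

\subsection{Curvature formulae}
The next lemma is the scalar part of the classical Kerr--Schild identity. A proof is included in Appendix \ref{app:curv}.

\begin{lem}\label{lem:KS}
Let $k$ be a null vector field for $g$ with $\nabla_kk=0$, and let $\theta=g(k,\cdot)$. For any function $f$, the tensor $g+f\theta^2$ is a metric of the same signature as $g$, and
\begin{align}\label{eq:P}
\Sc(g+f\theta^2)&=\Sc(g)+Pf \, , & Pf&:=\dv\big(\dv(fk)\,k\big)-\Ric(k,k)f \, .
\end{align}
\end{lem}

Thus $P$ is a linear second-order ordinary differential operator along $k$, and $f$ need not be small.

\begin{exa}\label{exa:Fefferman}
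Let $g$ be a Fefferman metric of dimension $2m+2$, and let $k=\partial_\phi$ generate its circle fibres. Then $k$ is a null Killing field and $\Ric(k,k)=2m$, see \cite[Sections~4.1 and~6.1]{TC}. Hence $P=\partial_\phi^2-2m$. This operator multiplies the $j$-th Fourier mode by $-(j^2+2m)$, so it is invertible. Every function is therefore the scalar curvature of exactly one perturbed Fefferman metric of the form $g+f\theta^2$.
\end{exa}

We also need two explicit families on $\R^n$. The first is the perturbation \eqref{eq:pert} of $\eta$ with $\theta=\d u$ and $\xi=A\,\d x+\frac12(U+A^2)\,\d u$. In the second, the congruence is allowed to expand and shear.

\begin{lem}\label{lem:families}
Let $A$, $U$ and $a>0$ be functions on an open subset of $\R^n$.
\begin{enumerate}
\item The metric
\begin{align}\label{eq:gAU}
g[A,U]:=2\,\d u\odot\d v+U\,\d u^2+(\d x+A\,\d u)^2+\eta_y
\end{align}
has scalar curvature
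\begin{align}\label{eq:ScAU}
\Sc=U''+2\,\partial_xA'+\tfrac12(A')^2 \, .
\end{align}
The gradient of $u$ is $\partial_v$, and the associated operator is $P=\partial_v^2$.
\item The scalar curvature of $2\,\d u\odot\d v+U\,\d u^2+a^2\d x^2+\eta_y$ satisfies
\begin{align}\label{eq:Sca}
a\,\Sc=(aU)''+a''U-4\,\partial_ua'-2\,\Delta_ya \, .
\end{align}
\end{enumerate}
\end{lem}

The proof is also in Appendix \ref{app:curv}.

\subsection{Integration along a congruence}
A metric close to $\eta$ has a congruence of null geodesics close to the $v$-lines, along which we can solve $Pf=e$.

\begin{lem}\label{lem:integrate}
Let $Q=D_R\times I$, where $I$ is a bounded open interval containing $0$, and let $g=\eta+O(\delta)$ on a fixed neighbourhood of $\ol{Q}$.
\begin{enumerate}
\item There is an embedding $\Phi=\mathrm{id}+O(\delta)$ of $Q$ such that $k=\Phi_*\partial_v$ is a null gradient field for $g$. In particular, $\nabla_kk=0$.
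\item If $g$ has the form \eqref{eq:gAU} on $D_R\times I_0$, for an open interval $I_0\subset I$ containing $0$, then $\Phi=\mathrm{id}$ and $\theta=g(k,\cdot)=\d u$ on that set.
\item Let $R_1<R$ and $[v_1,v_2]\subset I$. Let $e=O(\delta^\lambda)$ be supported in a fixed compact subset of $D_{R_1}\times(v_1,v_2)$. Then there is a function $f$ on $\Phi(Q)$ with $Pf=e$, such that $f\circ\Phi$ is $O(\delta^\lambda)$ and vanishes where $v\leq v_1$ and where $|w|\geq R_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\eta^{-1}(\d u,\d u)=0$ and $\eta^{-1}(\d u,\d v)=1$. By the implicit function theorem, there is a unique small function $\sigma(w)=O(\delta)$ for which $\d u+\sigma\,\d v$ is $g$-null at $(w,0)$. Let $\Phi(w,\cdot)$ be the geodesic with this initial covector. For $g=\eta$ this gives the identity, so $\Phi=\mathrm{id}+O(\delta)$, and $\Phi$ is an embedding. By the method of characteristics, $u\circ\Phi^{-1}$ solves the eikonal equation and has gradient $\Phi_*\partial_v$. This proves (1). For a metric \eqref{eq:gAU}, the function $u$ already solves the eikonal equation and has gradient $\partial_v$, which gives (2).

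In the coordinates provided by $\Phi$, we have $P=\partial_v^2+b_1\partial_v+b_0$ with $b_0,b_1=O(\delta)$. The function $e\circ\Phi$ is $O(\delta^\lambda)$, and it is still supported in $D_{R_1}\times(v_1,v_2)$ when $\delta$ is small. Solving with zero initial data at $v=v_1$ proves (3).
\end{proof}

\section{Transport of scalar curvature}\label{sec:transport}
In what follows, $e$ stands for the amount by which the scalar curvature still has to be changed. We show that this remainder can be moved from one place to another.

\begin{defn}\label{defn:carry}
Let $V_0$ and $V_1$ be open subsets of an open set $\Omega\subset\R^n$. We write $V_0\rightsquigarrow V_1$ if, for every compact $C\subset V_0$, there are compact sets $C_\Omega\subset\Omega$ and $C_1\subset V_1$ with the following property. Let $\lambda\geq1$, let $g=\eta+O(\delta)$ on $\Omega$, and let $e=O(\delta^\lambda)$ be supported in $C$. Then there are a metric $\wh{g}=g+O(\delta^\lambda)$ and a function $\wh{e}=O(\delta^\lambda)$ such that
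\begin{align*}
\Sc(\wh{g})+\wh{e}&=\Sc(g)+e \, , & \supp(\wh{g}-g)&\subset C_\Omega \, , & \supp\wh{e}&\subset C_1 \, .
\end{align*}
\end{defn}

The new metric is again $\eta+O(\delta)$, so the relation $\rightsquigarrow$ is reflexive and transitive.

\begin{lem}\label{lem:segment}
Let $X_0$ and $X_1$ be the endpoints of an $\eta$-null segment in $\Omega$, and let $V_1\subset\Omega$ be an open neighbourhood of $X_1$. Then $X_0$ has an open neighbourhood $V_0$ with $V_0\rightsquigarrow V_1$.
\end{lem}

\begin{proof}
After an affine isometry of $\eta$, we have $X_0=(0,0)$ and $X_1=(0,\ell)$ with $\ell>0$. Choose $0<\varepsilon<\ell/2$ so small that $Q=D_{3\varepsilon}\times(-3\varepsilon,\ell+3\varepsilon)$ has closure in $\Omega$, and $D_{3\varepsilon}\times(\ell-3\varepsilon,\ell+3\varepsilon)\subset V_1$. Set $V_0=D_\varepsilon\times(-\varepsilon,\varepsilon)$.

Given $g$ and $e$, let $\Phi$, $\theta$ and $f$ be as in Lemma \ref{lem:integrate}, with $R_1=\varepsilon$ and $(v_1,v_2)=(-\varepsilon,\varepsilon)$. Choose a function $\psi(v)$ equal to $1$ for $v\leq\ell-\varepsilon$ and to $0$ for $v\geq\ell+\varepsilon$, and regard it as a function on $\Phi(Q)$ by means of $\Phi$. Put
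\begin{align*}
\wh{g}&:=g+\psi f\,\theta^2 \, , & \wh{e}&:=e-P(\psi f) \, .
\end{align*}
Lemma \ref{lem:KS} gives $\Sc(\wh{g})+\wh{e}=\Sc(g)+e$, and both $\wh{g}-g$ and $\wh{e}$ are $O(\delta^\lambda)$. The function $\psi f$ is supported in $\Phi(\ol{D}_\varepsilon\times[-\varepsilon,\ell+\varepsilon])$. Since $Pf=e$ and $\psi=1$ on $\supp e$, the function $\wh{e}$ is supported in $\Phi(\ol{D}_\varepsilon\times[\ell-\varepsilon,\ell+\varepsilon])$. For small $\delta$, we may therefore take
\begin{align*}
C_\Omega&=\ol{D}_{2\varepsilon}\times[-2\varepsilon,\ell+2\varepsilon] \, , & C_1&=\ol{D}_{2\varepsilon}\times[\ell-2\varepsilon,\ell+2\varepsilon] \, . \qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:transport}
If $\Omega$ is connected and $V\subset\Omega$ is open and non-empty, then $\Omega\rightsquigarrow V$.
\end{prop}

\begin{proof}
Since $\eta$ is indefinite, $\R^n$ has a basis of null vectors. Nearby points of $\Omega$ are thus joined in $\Omega$ by broken null segments, and by connectedness so are any two points. By Lemma \ref{lem:segment} and transitivity, every point of $\Omega$ has a neighbourhood $V_0$ with $V_0\rightsquigarrow V$. Cover the given compact set $C$ by finitely many such neighbourhoods, and split $e$ by a fixed partition of unity. Now treat the summands one after another.
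\end{proof}

\begin{rem}
This step has no analogue in Riemannian signature. It is also exact: apart from the cut-off at the end of each segment, it creates no error.
\end{rem}

\section{Absorption of scalar curvature}\label{sec:absorb}
We now construct an almost scalar-flat deformation of $\eta$ that contains a region of the form \eqref{eq:gAU} with $A\neq0$. By varying $A$ there, we can cancel anything sufficiently small that arrives along the $v$-lines.

\subsection{Preliminary results}
We first identify the range of the operator $L$ of \eqref{eq:expansion}.

\begin{lem}\label{lem:linear}
Let $\Omega\subset\R^n$ be open and connected, and let $\varrho\in C^\infty_c(\Omega)$ be $L^2$-orthogonal to all affine functions. Then $\varrho=Lh$ for some symmetric tensor $h$ with compact support in $\Omega$.
\end{lem}

\begin{proof}
A compactly supported function with zero integral on a connected open set is the divergence of a compactly supported vector field. Thus $\varrho=\partial^aY_a$. The first moments of $\varrho$ vanish, so each $Y_a$ has zero integral, and $Y_a=\partial^bT_{ab}$ with $T$ compactly supported in $\Omega$. Hence $\varrho=\partial^a\partial^bT_{(ab)}$. It remains to solve $h_{ab}-h_c{}^c\eta_{ab}=T_{(ab)}$, which is an invertible algebraic equation.
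\end{proof}

The quadratic term in \eqref{eq:ScAU} is non-negative. The opposite sign is supplied by the second family of Lemma \ref{lem:families}. If $\varrho$ is compactly supported and $\int\varrho\neq0$, we call $\int X\varrho(X)\,\d X\big/\int\varrho$ its \emph{centre}.

\begin{lem}\label{lem:negative}
There is a family of metrics $\eta+O(\delta)$, equal to $\eta$ outside a fixed compact set, with scalar curvature $\delta^2\varrho_*+O(\delta^3)$, where $\varrho_*\in C^\infty_c(\R^n)$ and $\int\varrho_*<0$. Any negative value of the integral, and any centre, can be arranged. The size of the compact set does not depend on these choices.
\end{lem}

\begin{proof}
For $z\in C^\infty_c(\R^n)$, put $b=z''$ and $U_*=4\,\partial_uz'+2\,\Delta_yz$, so that $U_*''=4\,\partial_ub'+2\,\Delta_yb$. In \eqref{eq:Sca}, take $a=1+\delta b$ and $U=\delta U_*$. The terms of first order in $\delta$ cancel, and we are left with
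\begin{align*}
a\,\Sc&=\delta^2\varrho_* \, , & \varrho_*&:=(bU_*)''+b''U_* \, .
\end{align*}
Integration by parts gives
\begin{align*}
\int\varrho_*=\int b\,U_*''=-\int\left(4\,b'\,\partial_ub+2\,\eta_y^{-1}(\d_yb,\d_yb)\right) \, .
\end{align*}
Choose $z=z_0\cos(N(u+v))$, with $z_0\in C^\infty_c(\R^n)$ non-zero. Both $b'$ and $\partial_ub$ equal $N^3z_0\sin(N(u+v))$ up to terms of order $N^2$, and $\d_yb$ is of order $N^2$. The integral is therefore $-2N^6\int z_0^2$ up to terms of order $N^5$. Fix $N$ so large that it is negative. Multiplying $z$ by a constant adjusts the integral, and translating $z$ adjusts the centre.
\end{proof}

\subsection{A model metric}
For a function $F(w,v)$ that vanishes for $|v|\geq1$, define its \emph{fibre moments} by
\begin{align*}
\mu(F):=\left(\int F\,\d v\, ,\ \int vF\,\d v\right) \, .
\end{align*}
The equation $U''=F$ has a solution that vanishes for $|v|\geq1$ if and only if $\mu(F)=0$.

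Fix a non-zero $\beta_1\in C^\infty_c((0,1))$ with $\int\beta_1=0$, and let $\beta_2(v)=\beta_1(-v)$. Then
\begin{align}\label{eq:moments}
\mu(\beta_i')&=0 \, , & \nu_i&:=\mu\big(\tfrac12(\beta_i')^2\big) \quad (i=1,2) \quad\text{form a basis of $\R^2$.}
\end{align}
Indeed, $\nu_1$ and $\nu_2$ have the same positive first component, and non-zero second components of opposite signs. Fix also an even function $\chi\in C^\infty_c(D_2)$ with $\chi=1$ on $D_1$, and set
\begin{align*}
A_1(w,v):=\chi(w)\big(\beta_1(v)+\beta_2(v)\big) \, .
\end{align*}

\begin{prop}\label{prop:model}
There are a ball $B_R\supset K_7$ and metrics $m_\delta=\eta+O(\delta)$ such that:
\begin{enumerate}
\item $m_\delta=\eta$ outside a fixed compact subset of $B_R$;
\item $\Sc(m_\delta)=O(\delta^3)$;
\item on $K_5$, the metric $m_\delta$ is scalar-flat and equals $g[\delta A_1,U]$ for some $U=O(\delta)$.
\end{enumerate}
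\end{prop}

\begin{proof}
Let $U_1$ and $U_2$ be the solutions of
\begin{align*}
U_1''&=-2\,\partial_xA_1' \, , & U_2''&=-\tfrac12(A_1')^2 \, ,
\end{align*}
that vanish for $v\geq1$. By \eqref{eq:moments}, $U_1$ is supported in $K_2$. Choose $\psi(v)$ equal to $1$ for $v\geq-6$ and to $0$ for $v\leq-7$. The metric $g[\delta A_1,\delta U_1+\delta^2\psi U_2]$ equals $\eta$ outside $K_7$. By \eqref{eq:ScAU}, its scalar curvature is exactly $\delta^2\varrho_0$, where
\begin{align*}
\varrho_0:=(\psi U_2)''+\tfrac12(A_1')^2 \, .
\end{align*}
This function is supported in $D_2\times[-7,-6]$. As $\psi U_2$ has compact support, $\varrho_0$ pairs with affine functions in the same way as the even function $\frac12(A_1')^2$. So $\int\varrho_0>0$, and the centre of $\varrho_0$ is the origin.

Next, add two deformations from Lemma \ref{lem:negative}, with scalar curvatures $\delta^2\varrho_\pm+O(\delta^3)$, where $\int\varrho_\pm=-\frac12\int\varrho_0$ and $\varrho_\pm$ has centre $\pm X_0$. Take $|X_0|$ so large that their supports are disjoint from each other and from $K_7$. Let $B_R$ contain all three sets.

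The resulting metric has scalar curvature $\delta^2\varrho+O(\delta^3)$, where $\varrho=\varrho_0+\varrho_++\varrho_-$. This function is orthogonal to all affine functions, and it is supported in the connected open set $B_R\setminus K_5$. By Lemma \ref{lem:linear}, $Lh=-\varrho$ for some $h$ with compact support in that set. Adding $\delta^2h$ gives the required metric $m_\delta$, by \eqref{eq:expansion}.
\end{proof}

\subsection{The local solution}
The model can absorb errors that are small compared with $\delta^2$.

\begin{prop}\label{prop:local}
Let $B\subset\R^n$ be an open ball, and let $0<\kappa\leq1$. Suppose that $g=\eta+O(\delta^{2+\kappa})$ on $B$, and that $e=O(\delta^{2+\kappa})$ is supported in a fixed compact subset of $B$. Then there is a metric $\wh{g}=g+O(\delta)$, equal to $g$ outside a fixed compact subset of $B$, such that
\begin{align*}
\Sc(\wh{g})=\Sc(g)+e \, .
\end{align*}
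\end{prop}

\begin{proof}
After a fixed translation and dilation, with the corresponding constant rescaling of $g$ and $e$, we may take $B$ to be the ball $B_R$ of Proposition \ref{prop:model}. Put $s:=\Sc(g)+e=O(\delta^{2+\kappa})$.

\emph{Step 1: inserting the model.} On $K_5$, let $S=O(\delta^{2+\kappa})$ be the solution of $S''=s$ with zero initial data at $v=0$. Choose $\zeta$ equal to $1$ on $K_4$ and supported in the interior of $K_5$, and set
\begin{align*}
g_1:=m_\delta+(1-\zeta)(g-\eta)+\zeta S\,\d u^2 \, .
\end{align*}
This equals $g$ outside a fixed compact subset of $B$. Since $g_1=m_\delta+O(\delta^{2+\kappa})$ and $\kappa\leq1$, we have $e_1:=s-\Sc(g_1)=O(\delta^{2+\kappa})$. On $K_4$, we have $g_1=g[A,U]$ with $A=\delta A_1$ and some $U=O(\delta)$, and \eqref{eq:ScAU} shows that $\Sc(g_1)=s$ there. So $e_1$ is supported in a fixed compact subset of the connected open set $B\setminus K_3$.

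\emph{Step 2: moving the error.} Apply Proposition \ref{prop:transport} with $\Omega=B\setminus K_3$ and $V=D_{1/2}\times(-5,-4)$. We obtain a metric $g_2=g_1+O(\delta^{2+\kappa})$ and a function $e_2=O(\delta^{2+\kappa})$, supported in a fixed compact subset of $V$, with
\begin{align*}
\Sc(g_2)+e_2=s \, .
\end{align*}
The metric $g_2$ is still $g[A,U]$ on $K_3$, and it still equals $g$ outside a fixed compact subset of $B$.

\emph{Step 3: entering the model.} Apply Lemma \ref{lem:integrate} to $g_2$ and $e_2$, with $Q=D_1\times(-6,3)$, $I_0=(-3,3)$, $R_1=\frac12$ and $(v_1,v_2)=(-5,-4)$. This gives $\Phi$, $\theta$ and a solution $f$ of $Pf=e_2$. By Lemma \ref{lem:KS}, the metric $g_2+f\theta^2$ has scalar curvature $s$ on $\Phi(Q)$. On $D_1\times I_0$, we have $\Phi=\mathrm{id}$, $\theta=\d u$, $P=\partial_v^2$ and $e_2=0$. Hence
\begin{align*}
f=f_0(w)+vf_1(w) \qquad\text{on $D_1\times I_0$,}
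\end{align*}
where $f_0$ and $f_1$ are $O(\delta^{2+\kappa})$ and vanish for $|w|\geq\frac12$.

\emph{Step 4: cancelling $f_0$ and $f_1$.} By \eqref{eq:moments}, there are unique functions $\gamma_1,\gamma_2$ on $D_1$ with
\begin{align}\label{eq:gamma}
\delta^2(\gamma_1\nu_1+\gamma_2\nu_2)=(f_1,-f_0) \, .
\end{align}
They are $O(\delta^\kappa)$, and they vanish for $|w|\geq\frac12$. For small $\delta$, we can therefore define smooth functions on $D_1\times I_0$ by
\begin{align*}
\wh{A}&:=\delta\sqrt{1+\gamma_1}\,\beta_1+\delta\sqrt{1+\gamma_2}\,\beta_2 \, , \\
G&:=2\,\partial_x(\wh{A}-A)'+\tfrac12(\wh{A}')^2-\tfrac12(A')^2 \, , \\
F&:=f_0+vf_1-\int_{-3}^v(v-t)\,G(w,t)\,\d t \, .
\end{align*}
Recall that $A=\delta(\beta_1+\beta_2)$ on this set. Both $\wh{A}-A$ and $G$ vanish for $|v|\geq1$. The first term of $G$ has zero fibre moments, because $\mu(\beta_i')=0$. Since $\beta_1$ and $\beta_2$ have disjoint supports, \eqref{eq:gamma} gives $\mu(G)=(f_1,-f_0)$. It follows that
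\begin{align*}
F''&=-G \, , & F&=f \quad\text{for $v\leq-1$,} & F&=0 \quad\text{for $v\geq1$.}
\end{align*}
Moreover, $F$ and $\wh{A}-A$ are $O(\delta)$ and vanish for $|w|\geq\frac12$. By \eqref{eq:ScAU}, the metric $g[\wh{A},U+F]$ has the same scalar curvature as $g[A,U]$, namely $s$.

Finally, define
\begin{align*}
\wh{g}:=\begin{cases}
g_2+f\theta^2 & \text{on $\Phi\big(D_1\times(-6,-1)\big)$,} \\
g[\wh{A},U+F] & \text{on $D_1\times(-3,3)$,} \\
g_2 & \text{elsewhere.}
\end{cases}
\end{align*}
The first two expressions agree on the overlap $D_1\times(-3,-1)$. They differ from $g_2$ only on the compact subset $\Phi(\ol{D}_{1/2}\times[-5,1])$ of $\Phi(Q)$, so $\wh{g}$ is smooth. Its scalar curvature is $s$ on $\Phi(Q)$, as we have seen. The same holds elsewhere, since $e_2$ vanishes there.
\end{proof}

\section{Metrics with prescribed scalar curvature}\label{sec:global}
At small scales every metric is nearly flat, and every prescribed change in curvature is small. This allows us to pass from Proposition \ref{prop:local} to the general case.

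\subsection{The main result}
We begin in a single chart.

\begin{prop}\label{prop:chart}
Let $g$ be an indefinite metric on a coordinate ball $W$ of dimension $n\geq3$. Let $e\in C^\infty_c(W)$ and $0\leq\alpha<1$. Then there are metrics $\wh{g}$ with $\Sc(\wh{g})=\Sc(g)+e$, such that $\wh{g}-g$ is supported in a fixed compact subset of $W$ and has arbitrarily small $C^{0,\alpha}$ norm.
\end{prop}

\begin{proof}
Choose a frame $(E_a)$ on $W$ in which $g$ has the same components as $\eta$. Measure distances with the Riemannian metric for which this frame is orthonormal. For small $r>0$, choose a maximal set of points $z_i\in\supp e$ with mutual distances at least $r$, and use the exponential map of $g$ to define charts
\begin{align*}
\Psi_i&:B_4\to W \, , & \Psi_i(X)&:=\exp_{z_i}\big(rX^aE_a\big) \, .
\end{align*}
In the $i$-th chart, we represent a metric $\bar{g}$ by $r^{-2}\Psi_i^*\bar{g}$, and a scalar curvature or a remainder $\bar{e}$ by $r^2\,\bar{e}\circ\Psi_i$. These conventions are consistent with the scaling of $\Sc$. Since the charts are rescaled normal coordinates, $g$ is represented by $\eta+O(r^2)$, uniformly in $i$.

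As $r\to0$, the maps $\Psi_i$ multiply distances by $r(1+o(1))$, uniformly in $i$. So for small $r$ the sets $\Psi_i(B_{1/3})$ are pairwise disjoint, and the sets $\Psi_i(B_{3/2})$ cover $\supp e$. By a volume count, each $\Psi_i(B_3)$ meets a bounded number of the others. We can thus divide the indices into $N$ classes, with $N$ independent of $r$, so that within each class the sets $\Psi_i(B_3)$ are pairwise disjoint. All derivatives of the transition maps $\Psi_j^{-1}\circ\Psi_i$ are bounded independently of $r$, $i$ and $j$.

Fix $b\in C^\infty_c(B_2)$, with $b\geq0$ and $b>0$ on $\ol{B}_{3/2}$. Put $b_i=b\circ\Psi_i^{-1}$ and $e_i=e\,b_i/\sum_jb_j$, extended by zero outside $\supp e$. Then $e=\sum_ie_i$, and in the $i$-th chart $e_i$ is $O(r^2)$ and supported in $\ol{B}_2$.

Apply Proposition \ref{prop:transport} to the $e_i$ of the first class, in their respective charts, with $\Omega=B_3$, $V=B_{1/4}$, small parameter $r^2$ and $\lambda=1$. The changes of metric have disjoint supports. By the bounds on overlaps and transition maps, the new metric is again $\eta+O(r^2)$ in every chart. We can therefore continue with the second class, and so on. After $N$ rounds, we have a metric $g_1$ and functions $\wh{e}_i$ with
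\begin{align*}
\Sc(g_1)+\sum_i\wh{e}_i=\Sc(g)+e \, .
\end{align*}
In the $i$-th chart, $g_1=\eta+O(r^2)$, and $\wh{e}_i$ is $O(r^2)$ and supported in a fixed compact subset of $B_{1/4}$.

Now choose $0<\kappa\leq1$ with $2/(2+\kappa)>\alpha$, and define $\delta$ by $\delta^{2+\kappa}=r^2$. Apply Proposition \ref{prop:local} to $g_1$ and $\wh{e}_i$ in each of the disjoint balls $\Psi_i(B_{1/3})$. This gives a metric $\wh{g}$ with $\Sc(\wh{g})=\Sc(g)+e$, and $\wh{g}-g=O(\delta)$ in every chart.

The difference $\wh{g}-g$ is supported within a distance $4r$ of $\supp e$. In the original coordinates of $W$, its components are bounded by $c\,\delta$ and their first derivatives by $c\,\delta/r$, with $c$ independent of $r$. Its $C^{0,\alpha}$ norm is thus at most a constant times
\begin{align*}
\delta\,r^{-\alpha}=r^{\frac{2}{2+\kappa}-\alpha} \, ,
\end{align*}
which tends to zero with $r$.
\end{proof}

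A basic neighbourhood of a metric in the \emph{fine $C^{0,\alpha}$ topology} is specified by a locally finite family of closed coordinate balls, together with a positive bound for the $C^{0,\alpha}$ norm of the difference on each of them. On a closed manifold this is the usual $C^{0,\alpha}$ topology.

\begin{thm}\label{thm:main}
Let $g$ be an indefinite metric on a connected manifold $M$ of dimension $n\geq3$, and let $s\in C^\infty(M)$. Let $W$ be an open set containing $\supp(s-\Sc(g))$, and let $0\leq\alpha<1$. Then every neighbourhood of $g$ in the fine $C^{0,\alpha}$ topology contains a smooth metric $\wh{g}$ such that
\begin{align*}
\Sc(\wh{g})&=s \quad\text{on $M$,} & \wh{g}&=g \quad\text{on $M\setminus W$.}
\end{align*}
\end{thm}

\begin{proof}
Cover the closed set $\supp(s-\Sc(g))$ by relatively compact coordinate balls $W_1,W_2,\ldots$ that lie in $W$ and form a locally finite family in $M$. Use a partition of unity to write $s-\Sc(g)=\sum_je_j$, with $e_j\in C^\infty_c(W_j)$. Starting from $g_0=g$, Proposition \ref{prop:chart} gives metrics $g_j$ with $\Sc(g_j)=\Sc(g_{j-1})+e_j$, such that $g_j-g_{j-1}$ has compact support in $W_j$.

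Each $W_j$ meets only finitely many of the balls that specify the given neighbourhood. On each of these, we can arrange that the norm of $g_j-g_{j-1}$ is less than $2^{-j-1}$ times the prescribed bound. The sequence $(g_j)$ is eventually constant on every compact set. Its limit $\wh{g}$ is therefore a smooth metric, and it has all the stated properties.
\end{proof}

\subsection{Consequences}
If $\wh{g}$ is close enough to $g$, then the line segment between them consists of metrics. Recall also that a closed connected manifold has a Lorentzian metric if and only if its Euler characteristic vanishes. We obtain the solution of the Kazdan--Warner problem in indefinite signature.

\begin{cor}\label{cor:KW}
On a connected manifold of dimension at least three, every homotopy class of indefinite metrics contains a metric with any prescribed scalar curvature. In particular, if the manifold is closed and has Euler characteristic zero, then every smooth function on it, and so every constant, is the scalar curvature of a Lorentzian metric.
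\end{cor}

Next, the rigidity of Euclidean space that follows from the positive mass theorem has no indefinite counterpart.

\begin{cor}
For $n\geq3$ and any indefinite signature, there are scalar-flat metrics on $\R^n$ that are not flat, but equal $\eta$ outside a compact set.
\end{cor}

\begin{proof}
Let $U$ be compactly supported and equal to $x^2$ near the origin. There, the plane wave $g[0,U]$ is not flat, and it is scalar-flat by \eqref{eq:ScAU}. Apply Theorem \ref{thm:main} to $g[0,U]$ with $s=0$, taking $W$ to be a large ball with a small closed ball about the origin removed.
\end{proof}

Finally, every globally hyperbolic metric has a fine $C^0$ neighbourhood that consists of globally hyperbolic metrics \cite{BM}. Theorem \ref{thm:main} thus gives the following.

\begin{cor}
On a globally hyperbolic spacetime of dimension at least three, the metric can be approximated in the fine $C^{0,\alpha}$ topology, $\alpha<1$, by globally hyperbolic metrics with any prescribed scalar curvature.
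\end{cor}

\section{Comments on sharpness}\label{sec:comments}
The hypotheses of Theorem \ref{thm:main} on the signature and the dimension cannot be dropped. In Riemannian signature, the theorem would contradict \cite{Gromov,Bamler}. On a Lorentzian two-torus, the scalar curvature has zero integral by the Gauss--Bonnet formula \cite{Chern}, so a positive function cannot occur.

Nor can the approximation be made in $C^1$. In coordinates, $\Sc(g)\sqrt{|\det g|}$ is the divergence of an expression in $g$ and $\partial g$, plus another such expression. It therefore converges in the sense of distributions when the metrics converge locally in $C^1$. So a smooth $C^1$ limit of metrics with scalar curvature $s$ itself has scalar curvature $s$.

One may also ask whether constant scalar curvature can be reached by a conformal change, which is the Lorentzian Yamabe problem \cite{Ginoux}. The following elementary example, for which we claim no priority, shows that this fails on closed manifolds.

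\begin{exa}
On $T^2\times T^{n-2}$, with $n\geq4$ and angles $u,v$ on $T^2$, consider $g=2\,\d u\odot\d v+h_u$. Here $h_u$ is a periodic family of Riemannian metrics on $T^{n-2}$, constant in $u$ near $0$ and near $\pi$. We take $h_0$ to be flat, and $h_\pi$ to be the product of a non-flat two-torus with a flat torus. Then $\Sc(h_\pi)$ has zero integral, but does not vanish identically.

Suppose that $\varphi^{4/(n-2)}g$ has constant scalar curvature $c$, where $\varphi>0$. Let a bar denote the average over $v$. At $u=0$ and at $u=\pi$, averaging the Yamabe equation removes the term $\partial_u\partial_v\varphi$ and leaves
\begin{align*}
-\tfrac{4(n-1)}{n-2}\Delta_{h_u}\ol{\varphi}+\Sc(h_u)\,\ol{\varphi}=c\;\ol{\varphi^{(n+2)/(n-2)}} \, .
\end{align*}
Integrating at $u=0$ gives $c=0$. Dividing by $\ol{\varphi}$ and integrating at $u=\pi$ then shows that $\ol{\varphi}$ is constant there. Hence $\Sc(h_\pi)=0$, a contradiction.
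\end{exa}

\appendix
\section{Proofs of Lemmas \ref{lem:KS} and \ref{lem:families}}\label{app:curv}

\begin{proof}[Proof of Lemma \ref{lem:KS}]
The tensor $\wh{g}=g+f\theta^2$ has inverse $g^{ab}-fk^ak^b$ and the same volume density as $g$. As this holds for every multiple of $f$, the signature is unchanged. Write $\nabla_a\theta_b=S_{ab}+\omega_{ab}$, with $S$ symmetric and $\omega$ skew. Both annihilate $k$, because $k$ is null and $\nabla_kk=0$. Put $\dot{f}=k^a\nabla_af$. The difference of the Levi-Civita connections of $\wh{g}$ and $g$ is
\begin{align*}
C^a{}_{bc}=k^aT_{bc}-q^a\theta_b\theta_c+f\left(\omega_b{}^a\theta_c+\omega_c{}^a\theta_b\right) \, ,
\end{align*}
where $T_{bc}=\theta_{(b}\nabla_{c)}f+fS_{bc}$ and $q^a=\frac12(\nabla^af-f\dot{f}k^a)$. Using $T_{bc}k^c=\frac12\dot{f}\theta_b$ and $q^a\theta_a=\frac12\dot{f}$, we find
\begin{align*}
C^a{}_{ab}&=0 \, , & g^{bc}C^a{}_{bc}&=\dv(fk)\,k^a \, , \\
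k^cC^a{}_{bc}&=\tfrac12\dot{f}\,k^a\theta_b \, , & C^a{}_{bd}C^d{}_{ca}&=\left(\tfrac12\dot{f}^2+f^2\omega_d{}^a\omega_a{}^d\right)\theta_b\theta_c \, .
\end{align*}
The first identity gives
\begin{align*}
\wh{\Ric}_{bc}=\Ric_{bc}+\nabla_aC^a{}_{bc}-C^a{}_{bd}C^d{}_{ca} \, .
\end{align*}
We contract this with $g^{bc}-fk^bk^c$. The quadratic term contributes nothing, since it is a multiple of $\theta_b\theta_c$. From $k^bk^cC^a{}_{bc}=0$, we get
\begin{align*}
k^bk^c\nabla_aC^a{}_{bc}=-2(\nabla_ak^b)\,k^cC^a{}_{bc}=-\dot{f}\,\theta_b\,k^a\nabla_ak^b=0 \, .
\end{align*}
What remains is \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:families}]
We first take $U=0$. For a frame $(E_a)$ with constant inner products, write $[E_a,E_b]=c_{ab}{}^cE_c$ and $\tau_a=c_{ab}{}^b$. The standard formula for the scalar curvature is
\begin{align}\label{eq:frame}
\Sc=2\,g^{ab}E_a(\tau_b)-\tau^a\tau_a-\tfrac14c_{abc}c^{abc}-\tfrac12g^{ab}c_{ac}{}^dc_{bd}{}^c \, .
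\end{align}

In case (1), use the frame $\ell=\partial_u-A\partial_x$, $k=\partial_v$, $\partial_x$, $\partial_{y^j}$. The only non-zero brackets are $[\ell,Z]=Z(A)\,\partial_x$, where $Z$ is any of the other frame fields. The only non-zero component of $\tau$ is $\tau(\ell)=\partial_xA$. Since $\ell$ is null and is paired with $k$, the four terms of \eqref{eq:frame} are $2\,\partial_xA'$, $0$, $\frac12(A')^2$ and $0$.

In case (2), use the frame $\partial_u$, $\partial_v$, $E=a^{-1}\partial_x$, $\partial_{y^j}$. The only non-zero brackets are $[Z,E]=-Z(\log a)E$, where $Z$ is any of the other frame fields. Formula \eqref{eq:frame} gives $\Sc=-2a^{-1}(2\,\partial_u\partial_v+\Delta_y)a$.

In both cases, $k=\partial_v$ is the gradient of $u$ and is null, so we can restore $U$ by Lemma \ref{lem:KS}. The Bochner formula for $u$ reads $\Ric(k,k)=-k(\dv k)-|\nabla\d u|^2$. In case (1), the tensor $\nabla\d u=A'\,\d u\odot(\d x+A\,\d u)$ has zero trace and zero norm, so $P=\partial_v^2$. The operator is the same for $g[A,U]$, because the scalar curvature is affine in $U$. In case (2), $\nabla\d u=aa'\,\d x^2$. Hence $\dv k=a'/a$ and $\Ric(k,k)=-a''/a$, so that $a\,PU=(aU)''+a''U$. This proves \eqref{eq:ScAU} and \eqref{eq:Sca}.
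\end{proof}

\begin{thebibliography}{99}

\bibitem{Bamler} R.~H. Bamler. A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature. \emph{Math. Res. Lett.}, 23:325--337, 2016.

\bibitem{BM} J.~J. Benavides Navarro and E.~Minguzzi. Global hyperbolicity is stable in the interval topology. \emph{J. Math. Phys.}, 52:112504, 2011.

\bibitem{Chern} S.-S. Chern. Pseudo-Riemannian geometry and the Gauss--Bonnet formula. \emph{An. Acad. Brasil. Ci\^enc.}, 35:17--26, 1963.

\bibitem{Corvino} J.~Corvino. Scalar curvature deformation and a gluing construction for the Einstein constraint equations. \emph{Comm. Math. Phys.}, 214:137--189, 2000.

\bibitem{CR} S.~Czimek and I.~Rodnianski. Obstruction-free gluing for the Einstein equations. arXiv:2210.09663, 2022.

\bibitem{FM} A.~E. Fischer and J.~E. Marsden. Deformations of the scalar curvature. \emph{Duke Math. J.}, 42:519--547, 1975.

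\bibitem{Ginoux} N.~Ginoux. About the Lorentzian Yamabe problem. \emph{Geom. Dedicata}, 174:287--309, 2015.

\bibitem{Gromov} M.~Gromov. Dirac and Plateau billiards in domains with corners. \emph{Cent. Eur. J. Math.}, 12:1109--1156, 2014.

\bibitem{GG} M.~G\"urses and F.~G\"ursey. Lorentz covariant treatment of the Kerr--Schild geometry. \emph{J. Math. Phys.}, 16:2385--2390, 1975.

\bibitem{Isaacson} R.~A. Isaacson. Gravitational radiation in the limit of high frequency. II. \emph{Phys. Rev.}, 166:1272--1280, 1968.

\bibitem{KW} J.~L. Kazdan and F.~W. Warner. Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures. \emph{Ann. of Math. (2)}, 101:317--331, 1975.

\bibitem{Lohkamp} J.~Lohkamp. Scalar curvature and hammocks. \emph{Math. Ann.}, 313:385--407, 1999.

\bibitem{MOT} Y.~Mao, S.-J. Oh, and Z.~Tao. Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties. arXiv:2308.13031, 2023.

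\bibitem{Nardmann} M.~Nardmann. \emph{Pseudo-Riemannian metrics with prescribed scalar curvature}. Doctoral thesis, Universit\"at Leipzig, 2004. arXiv:math/0409435.

\bibitem{TC} A.~Taghavi-Chabert. Perturbations of Fefferman spaces over almost CR manifolds. arXiv preprint, September 2023.

\bibitem{Xanthopoulos} B.~C. Xanthopoulos. Exact vacuum solutions of Einstein's equation from linearized solutions. \emph{J. Math. Phys.}, 19:1607--1609, 1978.

\end{thebibliography}

\end{document}
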